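\documentclass[3p,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfJ}{\mathbf{J}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bfone}{\boldsymbol{1}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\bfPhi}{\boldsymbol{\Phi}}
\newcommand{\bfdelta}{\boldsymbol{\delta}}
\newcommand{\bfSigma}{\boldsymbol{\Sigma}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
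\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\rmT}{\mathrm{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ETF}{\operatorname{ETF}}
\newcommand{\SRG}{\operatorname{SRG}}
\newcommand{\abs}[1]{|{#1}|}
\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\begin{frontmatter}
\title{Real equiangular tight frames of redundancy four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An equiangular tight frame (ETF) is an optimal packing of lines that attains the Welch bound.
Real ETFs are scarce, and are equivalent to regular two-graphs and to certain strongly regular graphs.
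Conference matrices provide infinitely many real ETFs whose redundancy, the number of vectors divided by the dimension, equals two.
To our knowledge, no other redundancy has been shown to occur infinitely often.
In this paper we show that four does: for every odd prime power $Q$ there is a real ETF of $3Q^4+1$ vectors in dimension $\frac14(3Q^4+1)$.
We first give a method for gluing three harmonic frames into a single real ETF.
We then obtain the ingredients it requires from eigenvectors of Paley conference matrices.
Finally, we show that the resulting ETFs are unions of regular simplices that share one vector, and we derive three infinite families of strongly regular graphs.
The smallest case gives $244$ equiangular lines that form a tight frame for $\bbR^{61}$, and a strongly regular graph with parameters $(243,112,46,56)$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $\set{\bfphi_n}_{n\in\calN}$ be $N$ unit vectors in a real or complex Hilbert space of dimension $D<N$.
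Welch~\cite{Welch74} showed that
\begin{equation}
\label{eq.Welch}
\max_{n\neq n'}\abs{\ip{\bfphi_n}{\bfphi_{n'}}}\geq\tfrac1S,
\qquad
S:=\bigl[\tfrac{D(N-1)}{N-D}\bigr]^{\frac12}.
\end{equation}
Equality holds precisely when the vectors form an \textit{equiangular tight frame}, denoted $\ETF(D,N)$.
This means that $\abs{\ip{\bfphi_n}{\bfphi_{n'}}}$ is the same for all $n\neq n'$ and that $\sum_n\bfphi_n^{}\bfphi_n^*$ is a multiple of the identity~\cite{StrohmerH03}.
That multiple is the \textit{redundancy} $R=\frac ND$.
The main problem in the subject is to decide for which $(D,N)$ an ETF exists.
The real case is the oldest and most rigid one, as it amounts to the existence problem for regular two-graphs~\cite{Seidel76,Taylor77,Waldron09}.

By~\eqref{eq.Welch}, an ETF of redundancy $R$ has $N=(R-1)S^2+1$ vectors.
Real ETFs with $R=2$ correspond to symmetric conference matrices, and so Paley's construction~\cite{Paley33} supplies infinitely many.
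Other known infinite families of real ETFs include Steiner ETFs~\cite{FickusMT12}, Tremain ETFs~\cite{FickusJMP18}, those from regular symmetric Hadamard matrices, and those from Taylor's unitary two-graphs~\cite{Taylor77}; see~\cite{FickusM16,BrouwerV22} for surveys.
Every real ETF with $N>2D>2$ that we know of in the literature has the property that $S+1$ or $S-1$ divides $N$, as do the ETFs of positive and negative type studied by Fickus and Jasper~\cite{FickusJ19}.
Such ETFs can attain a given redundancy only finitely often.
Indeed, if $R=\frac ab$ with $a$ and $b$ integers, then $bN=(a-b)S^2+b\equiv a\bmod(S\pm1)$, and so $S\pm1$ must divide $a$.
The recent constructions in~\cite{IversonJM24,Glazyrin26,GDT26} concern complex ETFs.

It is thus natural to ask whether any redundancy other than two is shared by infinitely many real ETFs.
When $R\neq2$ and $1<D<N-1$, both $S$ and $(R-1)S$ must be odd integers~\cite{SustikTDH07}, and so the first integer to consider is $R=4$.
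Here the candidates are $\ETF(\frac14(3S^2+1),3S^2+1)$ with $S$ odd.
The case $S=1$ is trivial and $S=3$ gives the classical $28$ lines in $\bbR^7$.
The case $S=5$ was ruled out by Azarija and Marc~\cite{AzarijaM18}.
To our knowledge, no example with $S>3$ was known.
We prove the following.

\begin{theorem}
\label{thm.main}
If $S$ is the square of an odd prime power, or if $S=27$, then there exists a real $\ETF(\frac14(3S^2+1),3S^2+1)$.
In particular, there are infinitely many real ETFs of redundancy $4$.
\end{theorem}

The first cases are real $\ETF(61,244)$, $\ETF(469,1876)$, $\ETF(547,2188)$ and $\ETF(1801,7204)$.
In every case $N\equiv4\bmod(S\pm1)$ and $S\geq9$, and so neither $S+1$ nor $S-1$ divides $N$.

Our starting point is the work of Fickus and Schmitt~\cite{FickusS20}, who take harmonic ETFs apart into regular simplices and show that the relative position of the pieces is governed by character sums over parts of the underlying difference set.
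We go in the opposite direction, and use such partial character sums to fit several harmonic frames together.
Frames made of several orbits of an abelian group were used in~\cite{IversonJM24} to construct complex ETFs of redundancy two.
Joining highly structured pieces through a twisted identification goes back to Wallis~\cite{Wallis71}, Mathon~\cite{Mathon78} and Fon-Der-Flaass~\cite{FonDerFlaass02}.
The $\pm1$-valued function that we use when $S$ is a square is one of the building blocks for Hadamard difference sets found by Xia~\cite{Xia92}, Wilson and Xiang~\cite{WilsonX97} and Chen~\cite{Chen97}; we give a short self-contained derivation of it.
What is new here is that three Paley-type frames, joined cyclically by such a block, form an ETF.

The next section reviews the facts we need.
Section~3 gives the gluing construction (Theorem~\ref{thm.glue}).
In Section~4 we construct its ingredients (Theorems~\ref{thm.square} and~\ref{thm.27}), which proves Theorem~\ref{thm.main}.
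In Section~5 we find the regular simplices in these ETFs and use them, along with one further calculation, to obtain strongly regular graphs (Theorem~\ref{thm.SRG}).

\section{Background}

Inner products are conjugate-linear in their first argument, and $\set{\bfdelta_m}$ denotes a standard basis.
We write $\bfone$ and $\bfJ$ for all-ones vectors and matrices, and $\bbT$ for the unit circle.

\subsection{Real ETFs and strongly regular graphs}

Let $\bfPhi$ be the matrix whose columns are the vectors of an $\ETF(D,N)$.
We call the ETF \textit{real} when its Gram matrix $\bfPhi^*\bfPhi$ is real.
In that case the Gram matrix is a real positive semidefinite matrix of rank $D$, and so it is also the Gram matrix of an ETF for $\bbR^D$.
We can then write $\bfPhi^*\bfPhi=\bfI+\frac1S\bfSigma$, where the \textit{signature matrix} $\bfSigma$ is symmetric with zero diagonal and all other entries $\pm1$.
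Tightness gives $(\bfPhi^*\bfPhi)^2=R\,\bfPhi^*\bfPhi$, which for $R=4$ becomes
\begin{equation}
\label{eq.signature}
\bfSigma^2=2S\bfSigma+3S^2\bfI.
\end{equation}
Here $\bfSigma$ acts as $3S$ on the range of $\bfPhi^*$, and as $-S$ on the kernel of $\bfPhi$.
A \textit{regular $S$-simplex} is an $\ETF(S,S+1)$ for its span.

An $\SRG(V,K,\Lambda,M)$ is a $K$-regular graph on $V$ vertices in which two distinct vertices have $\Lambda$ common neighbors if they are adjacent, and $M$ otherwise.
We use the following standard fact~\cite{BrouwerV22}.
If the adjacency matrix $\bfA$ of a $K$-regular graph satisfies $(\bfA-\theta\bfI)(\bfA-\tau\bfI)=0$ on $\bfone^\perp$, then the graph is strongly regular with
\begin{equation}
\label{eq.SRG}
M=K+\theta\tau,\qquad\Lambda=M+\theta+\tau.
\end{equation}

\subsection{Characters of the affine plane and Paley conference matrices}

We write $\hat{\calG}$ for the group of characters of a finite abelian group $\calG$.
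Let $S$ be an odd prime power.
Let $\psi$ be the canonical additive character of $\bbF_S$, and let $\eta$ be its quadratic character, with $\eta(0)=0$.
The Gauss sum $\Gamma:=\sum_c\eta(c)\psi(c)$ satisfies
\begin{equation}
\label{eq.Gauss}
\Gamma^2=\eta(-1)S,
\qquad
\sum_{c\in\bbF_S^\times}\eta(c)\psi(cz)=\Gamma\eta(z),\quad\forall\ z\in\bbF_S.
\end{equation}

For $x,y\in\bbF_S^2$ let $[x,y]:=x_1y_2-x_2y_1$.
The characters of $\bbF_S^2$ are the functions $\gamma_x(d):=\psi([d,x])$ with $x\in\bbF_S^2$.
Let $\calI:=\bbF_S\cup\set{\infty}$, and put $p_i:=(1,i)$ for $i\in\bbF_S$ and $p_\infty:=(0,1)$.
Every nonzero member of $\bbF_S^2$ is uniquely of the form $cp_i$ with $c\in\bbF_S^\times$ and $i\in\calI$.
The \textit{Paley conference matrix} is
\begin{equation*}
\bfC\in\bbR^{\calI\times\calI},\qquad\bfC(i,j):=\eta([p_i,p_j]).
\end{equation*}
Thus $\bfC(i,j)=\eta(j-i)$, $\bfC(i,\infty)=1$ and $\bfC(\infty,j)=\eta(-1)$ for $i,j\in\bbF_S$.
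It satisfies $\bfC^\rmT=\eta(-1)\bfC$ and $\bfC\bfC^\rmT=S\bfI$~\cite{Paley33}.
All of our character sums are instances of the following formula.

\begin{lemma}
\label{lem.sums}
Let $\bfb,\bfr\in\bbC^\calI$ and let $B:=\sum_{i\in\calI}\bfb(i)$. Then
\begin{equation*}
\sum_{i\in\calI}\sum_{c\in\bbF_S^\times}[\bfb(i)+\eta(c)\bfr(i)]\gamma_x(cp_i)
=\left\{\begin{array}{ll}
(S-1)B,&\ x=0,\smallskip\\
S\,\bfb(j)-B+\Gamma\eta(t)(\bfC^\rmT\bfr)(j),&\ x=tp_j,\ t\neq0.
\end{array}\right.
\end{equation*}
\end{lemma}

\begin{proof}
We have $\gamma_x(cp_i)=\psi(c[p_i,x])$.
The sum of this over $c\in\bbF_S^\times$ is $S-1$ if $[p_i,x]=0$, and is $-1$ otherwise.
By~\eqref{eq.Gauss}, its sum against $\eta(c)$ is $\Gamma\eta([p_i,x])$.
When $x=0$, every $[p_i,x]$ vanishes.
When $x=tp_j$ with $t\neq0$, $[p_i,x]$ vanishes only for $i=j$, and $\eta([p_i,x])=\eta(t)\bfC(i,j)$.
\end{proof}

\section{Real ETFs comprised of three harmonic frames}

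Restricting the characters of $\calG$ to a subset $\calD$ gives a \textit{harmonic frame} for $\bbC^\calD$.
If $\calD$ is a Paley-type partial difference set, this frame can be extended by one coordinate and one vector to a real ETF of redundancy two.
We shall take three copies of such an ETF that have the extra vector and coordinate in common.
We cut each copy of $\calD$ in half, and identify the second half of each copy with the first half of the next.
The following definition records what is needed for vectors in different copies to meet at the correct angle.

\begin{definition}
\label{def.link}
Let $\calG$ be an abelian group of order $S^2$, where $S>1$ is an odd integer.
A \textit{Paley link} in $\calG$ consists of a $\frac14(S^2-1)$-element subset $\calE$ of $\calG$, an automorphism $\nu$ of $\calG$ with $\calE\cap\nu(\calE)=\emptyset$, and a function $\beta:\calE\to\bbT$ such that, letting $\calD:=\calE\sqcup\nu(\calE)$,
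\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $1+2\sum_{d\in\calD}\gamma(d)\in\set{S,-S}$ for all $\gamma\in\hat{\calG}$, $\gamma\neq1$;\smallskip
\item $1+2\sum_{d\in\calE}\beta(d)\gamma(d)\in\set{S,-S}$ for all $\gamma\in\hat{\calG}$.
\end{enumerate}
\end{definition}

\begin{example}
Let $\calG=\bbZ_3^2$ and $\calE=\set{(1,0),(2,0)}$, let $\nu$ swap the two coordinates, and let $\beta=-1$.
The sum of a character over $\calE$ is either $2$ or $-1$, which gives (ii) with $S=3$.
A nontrivial character sums to $1$ or $-2$ over $\calD$, which gives (i).
Applied to this link, the next result produces the real $\ETF(7,28)$.
\end{example}

\begin{theorem}
\label{thm.glue}
Let $(\calE,\nu,\beta)$ be a Paley link in a group $\calG$ of order $S^2$.
In $\bbC^{\set{\infty}\sqcup(\bbZ_3\times\calE)}$, let $\bfphi_\infty:=\bfdelta_\infty$, and for $k\in\bbZ_3$ and $\gamma\in\hat{\calG}$ let
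\begin{equation}
\label{eq.vectors}
\bfphi_{k,\gamma}
:=\tfrac1S\bfdelta_\infty
+\tfrac{\sqrt2}{S}\sum_{d\in\calE}\bigl[\beta(d)\gamma(d)\,\bfdelta_{k,d}+\gamma(\nu(d))\,\bfdelta_{k+1,d}\bigr].
\end{equation}
These vectors form a real $\ETF(\frac14(3S^2+1),3S^2+1)$.
Moreover, for each $k$, the vectors $\bfphi_\infty$ and $\set{\bfphi_{k,\gamma}}_{\gamma\in\hat{\calG}}$ form a real $\ETF(\frac12(S^2+1),S^2+1)$ for their span.
\end{theorem}

\begin{proof}
There are $N=3S^2+1$ vectors, and they lie in a space of dimension $D=1+\frac34(S^2-1)=\frac N4$.
Thus $\frac{D(N-1)}{N-D}=S^2$, and the Welch bound~\eqref{eq.Welch} is $\frac1S$.
It therefore suffices to show that the vectors have unit norm, and that the inner product of any two of them is $\pm\frac1S$.

Clearly $\norm{\bfphi_\infty}=1$ and $\ip{\bfphi_\infty}{\bfphi_{k,\gamma}}=\frac1S$.
Since $\beta$ is unimodular, two vectors with the same $k$ satisfy
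\begin{equation}
\label{eq.same}
S^2\ip{\bfphi_{k,\gamma}}{\bfphi_{k,\gamma'}}
=1+2\sum_{d\in\calE}\bigl[(\gamma^{-1}\gamma')(d)+(\gamma^{-1}\gamma')(\nu(d))\bigr]
=1+2\sum_{d\in\calD}(\gamma^{-1}\gamma')(d).
\end{equation}
When $\gamma=\gamma'$ this is $1+4\#(\calE)=S^2$.
When $\gamma\neq\gamma'$ it is $\pm S$ by (i).

Any two distinct members of $\bbZ_3$ can be written as $k$ and $k+1$.
Since $k+2\neq k$, the only coordinates on which both $\bfphi_{k,\gamma}$ and $\bfphi_{k+1,\gamma'}$ are nonzero are $\infty$ and those in $\set{k+1}\times\calE$.
Hence
\begin{equation}
\label{eq.cross}
S^2\ip{\bfphi_{k,\gamma}}{\bfphi_{k+1,\gamma'}}
=1+2\sum_{d\in\calE}\beta(d)\,[(\gamma\circ\nu)^{-1}\gamma'](d).
\end{equation}
As $(\gamma\circ\nu)^{-1}\gamma'$ is a character of $\calG$, this is $\pm S$ by (ii).

For the last claim, the $S^2+1$ vectors in question are supported on $1+2\#(\calE)=\frac12(S^2+1)$ coordinates, and the Welch bound for these parameters is again $\frac1S$.
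\end{proof}

\section{Constructions of Paley links}

We now take $\calG=\bbF_S^2$.
Here (i) holds whenever $\calD$ is a union of half of the punctured lines through the origin, that is, whenever
\begin{equation}
\label{eq.half}
\calD=\set{cp_i: c\in\bbF_S^\times,\ i\in\calA}
\quad\text{for some }\calA\subseteq\calI\text{ with }\#(\calA)=\tfrac12(S+1).
\end{equation}
To see this, apply Lemma~\ref{lem.sums} with $\bfb$ the characteristic function of $\calA$ and $\bfr=0$.
For $x=tp_j$ with $t\neq0$ it gives
\begin{equation}
\label{eq.Paley}
1+2\sum_{d\in\calD}\gamma_x(d)=2S\,\bfb(j)-S
=\left\{\begin{array}{rl}S,&\ j\in\calA,\\-S,&\ j\notin\calA.\end{array}\right.
\end{equation}
What remains is to split $\calD$ so that (ii) holds.
We do this in two ways, first by halving every line, and then by taking half of the lines.

\subsection{Squares of prime powers}

Let $S=Q^2$, where $Q$ is an odd prime power.
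Every member of $\bbF_Q^\times$ is then a square in $\bbF_S$.
In particular $\eta(-1)=1$, and so $\bfC$ is symmetric and $\Gamma=\pm Q$.
It is classical that $\bfC$ has $\pm1$-valued eigenvectors in this case~\cite{Seidel76}.
We need one for each eigenvalue.

\begin{lemma}
\label{lem.eigenvectors}
There are $\bfr,\bfs\in\set{-1,0,1}^\calI$ whose supports partition $\calI$ into two sets of size $\frac12(S+1)$, and which satisfy
\begin{equation*}
\bfC\bfr=Q\bfs,\qquad\sum_{i\in\calI}\bfr(i)=1,\qquad\bfr(\infty)=1.
\end{equation*}
\end{lemma}

\begin{proof}
Regard $\bbF_S$ as a plane over $\bbF_Q$.
On each of its $Q+1$ one-dimensional subspaces, $\eta$ is constant away from $0$, and these $Q+1$ constants sum to zero.
Fix $a\in\bbF_S^\times$, a coset $\calK$ of $a\bbF_Q$, and $j\in\bbF_S$.
If $j\in\calK$ then $j-\calK=a\bbF_Q$.
Otherwise $j-\calK$ misses $a\bbF_Q$, and meets each of the other $Q$ subspaces in a single nonzero point.
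Thus
\begin{equation}
\label{eq.coset}
\sum_{i\in\calK}\eta(j-i)=\left\{\begin{array}{cl}(Q-1)\eta(a),&\ j\in\calK,\\-\eta(a),&\ j\notin\calK.\end{array}\right.
\end{equation}
Since $Q$ is odd, we can assign signs to the $Q$ cosets of $a\bbF_Q$ so that these signs sum to $\eta(a)$.
Let $\bfu_a(i)$ be the sign of the coset containing $i$, and let $\bfu_a(\infty)=1$.
Then $(\bfC\bfu_a)(\infty)=Q\eta(a)$, while for $j\in\bbF_S$, \eqref{eq.coset} gives
\begin{equation*}
(\bfC\bfu_a)(j)=1+\eta(a)[Q\bfu_a(j)-\eta(a)]=Q\eta(a)\bfu_a(j).
\end{equation*}
That is, $\bfC\bfu_a=Q\eta(a)\bfu_a$.
The entries of $\bfu_a$ sum to $1+Q\eta(a)$.

Let $\bfu$ and $\bfv$ be such vectors for a square $a$ and a nonsquare $a$, respectively.
Put $\bfr:=\frac12(\bfu+\bfv)$ and $\bfs:=\frac12(\bfu-\bfv)$.
These have the three displayed properties, and their supports are the sets on which $\bfu$ and $\bfv$ agree and disagree.
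These two sets have the same size because $\bfu$ and $\bfv$ are orthogonal, being eigenvectors of a symmetric matrix for distinct eigenvalues.
\end{proof}

\begin{theorem}
\label{thm.square}
Let $S=Q^2$, where $Q$ is an odd prime power.
Take $\bfr$ as in Lemma~\ref{lem.eigenvectors} and let $\calA$ be its support.
Let $\nu$ be multiplication by a nonsquare of $\bbF_S$, and let
\begin{equation*}
\calE:=\set{cp_i:\eta(c)=1,\ i\in\calA},\qquad\beta(cp_i):=\bfr(i).
\end{equation*}
Then $(\calE,\nu,\beta)$ is a Paley link in $\bbF_S^2$, and it satisfies~\eqref{eq.half}.
\end{theorem}

\begin{proof}
We have $\#(\calE)=\frac12(S-1)\cdot\frac12(S+1)$.
The set $\nu(\calE)=\set{cp_i:\eta(c)=-1,\ i\in\calA}$ is disjoint from $\calE$, and their union is the set~\eqref{eq.half}.
This gives (i).

For (ii), note that for $c\neq0$, the quantity $\bfr(i)+\eta(c)\bfr(i)$ equals $2\beta(cp_i)$ when $cp_i\in\calE$, and vanishes otherwise.
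We thus apply Lemma~\ref{lem.sums} with $\bfb=\bfr$, so that $B=1$ and $\bfC^\rmT\bfr=Q\bfs$.
Writing $\Gamma=\varepsilon Q$ with $\varepsilon=\pm1$, we obtain
\begin{equation}
\label{eq.block}
1+2\sum_{d\in\calE}\beta(d)\gamma_x(d)
=\left\{\begin{array}{ll}
S,&\ x=0,\smallskip\\
S\,[\bfr(j)+\varepsilon\eta(t)\bfs(j)],&\ x=tp_j,\ t\neq0.
\end{array}\right.
\end{equation}
For each $j$, one of $\bfr(j)$ and $\bfs(j)$ is $0$ and the other is $\pm1$.
Hence~\eqref{eq.block} is always $\pm S$.
\end{proof}

\begin{example}
\label{ex.61x244}
Let $Q=3$, and write $\bbF_9=\bbF_3[\alpha]$ with $\alpha^2=-1$.
The nonzero squares are $\pm1$ and $\pm\alpha$, and $\Gamma=3$.
Taking $a=1$ and $a=1+\alpha$ in the proof of Lemma~\ref{lem.eigenvectors}, one choice of signs gives
\begin{equation*}
\begin{array}{c|rrrrrrrrrr}
i&\infty&0&1&2&\alpha&1+\alpha&2+\alpha&2\alpha&1+2\alpha&2+2\alpha\\\hline
\bfu&1&1& 1& 1& 1&1& 1&-1&-1&-1\\
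\bfv&1&1&-1&-1&-1&1&-1&-1&-1& 1\\
\bfr&1&1& 0& 0& 0&1& 0&-1&-1& 0\\
\bfs&0&0& 1& 1& 1&0& 1& 0& 0&-1
\end{array}.
\end{equation*}
Here $\#(\calE)=20$, and Theorem~\ref{thm.glue} produces a real $\ETF(61,244)$.
Let $\nu$ be multiplication by $1+\alpha$, and index the vectors other than $\bfphi_\infty$ by $\bbZ_3\times\bbF_9^2$.
By~\eqref{eq.same}, \eqref{eq.cross}, \eqref{eq.Paley} and~\eqref{eq.block}, the pairs with inner product $-\frac19$ are:
\begin{itemize}
\item $(k,x)$ and $(k,y)$, where $y-x=tp_j$ with $t\neq0$ and $\bfs(j)\neq0$;
\item $(k,x)$ and $(k+1,y)$, where $y-(1+\alpha)x=tp_j$ with $t\neq0$ and $\bfr(j)+\eta(t)\bfs(j)=-1$.
\end{itemize}
These pairs are the edges of a graph on $243$ vertices of degree $40+2\cdot36=112$.
We shall see in Theorem~\ref{thm.SRG} that it is strongly regular.
\end{example}

\subsection{A link of nonsquare order}

The number $S$ need not be a square.
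When $S=27$ the Gauss sum is imaginary, and we use a link in which $\beta$ takes values among the sixth roots of unity.

\begin{theorem}
\label{thm.27}
There is a Paley link in $\bbF_{27}^2$ that satisfies~\eqref{eq.half}.
\end{theorem}

\begin{proof}
Here $\eta(-1)=-1$ and $\Gamma^2=-27$.
Let $\tr:\bbF_{27}\to\bbF_3$ be the field trace, and fix $a$ with $\tr(a)=-1$.
Since $\tr$ vanishes on $\bbF_3$, we have $a\notin\bbF_3$.
Let $\bfw\in\set{-1,0,1}^\calI$ equal $1$ on $\set{\infty}\cup\bbF_3$, equal $-1$ on $a+\bbF_3$, and vanish elsewhere.
Its support $\calK$ has $7$ elements.

We claim that every entry of $\bfC^\rmT\bfw$ is divisible by $3$.
Its entry at $\infty$ is $3-3=0$.
Modulo $3$, $\eta(z)$ is the element $z^{13}=z\,z^3z^9$ of $\bbF_3$, and for any $y\in\bbF_{27}$,
\begin{equation*}
\sum_{c\in\bbF_3}(y-c)^{13}=\sum_{c\in\bbF_3}(y-c)(y^3-c)(y^9-c)=-\tr(y).
\end{equation*}
For $j\in\bbF_{27}$ we thus have $(\bfC^\rmT\bfw)(j)\equiv-1-\tr(j)+\tr(j-a)=-1-\tr(a)=0$, as claimed.
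For each of the $21$ indices $j\notin\calK$, the entry $(\bfC^\rmT\bfw)(j)$ is a sum of seven signs, and so is an odd multiple of $3$.
On the other hand, $\norm{\bfC^\rmT\bfw}^2=27\cdot7=21\cdot3^2$.
It follows that $\bfC^\rmT\bfw$ is $\pm3$ off $\calK$ and is $0$ on $\calK$.

Choose $\bfb\in\set{-1,0,1}^\calI$ with support $\calK$ and with entries summing to $1$, and let
\begin{equation*}
\calE:=\set{cp_i:c\in\bbF_{27}^\times,\ i\in\calK},
\qquad
\beta(cp_i):=\tfrac12\bigl[\bfb(i)+\tfrac{\Gamma}3\eta(c)\bfw(i)\bigr].
\end{equation*}
Then $\#(\calE)=7\cdot26=\frac14(27^2-1)$, and $\beta$ is unimodular because $\frac\Gamma3$ is a square root of $-3$.
By Lemma~\ref{lem.sums} with $\bfr=\frac\Gamma3\bfw$, the quantity $1+2\sum_{d\in\calE}\beta(d)\gamma_x(d)$ is $27$ when $x=0$, and is
$27\,\bfb(j)-9\eta(t)(\bfC^\rmT\bfw)(j)=\pm27$ when $x=tp_j$ with $t\neq0$.
This is (ii).

It remains to find $\nu\in\operatorname{GL}_2(\bbF_{27})$ that moves the $7$ lines indexed by $\calK$ to $7$ other lines, since $\calE\sqcup\nu(\calE)$ then has the form~\eqref{eq.half}.
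This group acts $3$-transitively on the $28$ lines.
Choose $\nu$ uniformly at random, and consider the seven events that a given line of $\calK$ is mapped into $\calK$.
By the Bonferroni inequality, none of them occurs with probability at least
\begin{equation*}
1-7\cdot\tfrac7{28}+21\cdot\tfrac{7\cdot6}{28\cdot27}-35\cdot\tfrac{7\cdot6\cdot5}{28\cdot27\cdot26}=\tfrac5{117}>0.\qedhere
\end{equation*}
\end{proof}

Applying Theorem~\ref{thm.glue} to the links of Theorems~\ref{thm.square} and~\ref{thm.27} proves Theorem~\ref{thm.main}.

\section{Regular simplices and strongly regular graphs}

Since $S+1$ does not divide $N$, the ETFs of Theorem~\ref{thm.main} cannot be partitioned into regular simplices as in~\cite{FickusJKM18,FickusS20}.
They come close, being unions of $3S$ regular simplices that have a single vector in common.
In this section we write $\bfphi_{k,x}$ for $\bfphi_{k,\gamma_x}$.

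\begin{lemma}
\label{lem.simplices}
Suppose a Paley link in $\bbF_S^2$ satisfies~\eqref{eq.half}, and fix $j\notin\calA$.
For every $k\in\bbZ_3$ and every coset $\calK$ of the line $\bbF_Sp_j$,
\begin{equation*}
\sum_{x\in\calK}\bfphi_{k,x}=\bfphi_\infty,
\end{equation*}
and so $\bfphi_\infty$ and $\set{\bfphi_{k,x}}_{x\in\calK}$ form a regular $S$-simplex.
\end{lemma}

\begin{proof}
Every $d\in\calD$ has $[d,p_j]\neq0$, and so $\sum_{x\in\calK}\gamma_x(d)=0$.
Summing~\eqref{eq.vectors} over the $S$ members of $\calK$ thus leaves only $\bfdelta_\infty$.
These $S+1$ unit vectors are therefore linearly dependent.
As their inner products have modulus $\frac1S$, they attain the Welch bound in a space of dimension $S$.
\end{proof}

Every real ETF gives a strongly regular graph on $N-1$ vertices.
It gives one on $N$ vertices whenever its signature matrix has a $\pm1$-valued eigenvector~\cite{Seidel76,Waldron09}.
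The simplices above provide such an eigenvector for the eigenvalue $-S$, and in many cases we can also find one for $3S$.

\begin{theorem}
\label{thm.SRG}
Let $S=Q^2$ where $Q$ is an odd prime power, or let $S=27$. Then:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item There is an $\SRG\bigl(3S^2,\ \frac12(S-1)(3S+1),\ \frac14(3S^2-6S-5),\ \frac14(S-1)(3S+1)\bigr)$.\smallskip
\item There is an $\SRG\bigl(3S^2+1,\ \frac12S(3S+1),\ \frac34(S^2-1),\ \frac14(S+1)(3S+1)\bigr)$.\smallskip
\item If $S=Q^2$ with $Q\equiv3\bmod4$, there is an
$\SRG\bigl(3S^2+1,\ \frac32S(S-1),\ \frac14(S-3)(3S+1),\ \frac14(S-1)(3S-1)\bigr)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\bfSigma$ be the signature matrix of the ETF that arises from Theorem~\ref{thm.square} or~\ref{thm.27}, and put
$\theta:=\frac12(S-1)$ and $\tau:=-\frac12(3S+1)$.

For (a), all off-diagonal entries in the row and column of $\bfSigma$ indexed by $\infty$ equal $1$.
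Let $\bfSigma_0$ be the result of deleting this row and column.
Then~\eqref{eq.signature} gives $\bfSigma_0\bfone=2S\bfone$ and $\bfSigma_0^2=2S\bfSigma_0^{}+3S^2\bfI-\bfJ$.
The graph with adjacency matrix $\frac12(\bfJ-\bfI-\bfSigma_0)$ is thus regular of degree $\frac12(3S^2-1-2S)$, and its eigenvalues on $\bfone^\perp$ lie in $\set{\theta,\tau}$.
Now apply~\eqref{eq.SRG}.

For (b) and (c), suppose $\bfz$ is a $\pm1$-valued vector with $\bfSigma\bfz=\rho\bfz$.
Multiplying each vector of the ETF by the corresponding entry of $\bfz$ gives a signature matrix $\bfSigma'$ that satisfies~\eqref{eq.signature} and $\bfSigma'\bfone=\rho\bfone$.
The graph with adjacency matrix $\frac12(\bfJ-\bfI-\bfSigma')$ is regular of degree $\frac12(3S^2-\rho)$, and its eigenvalues on $\bfone^\perp$ again lie in $\set{\theta,\tau}$.
By~\eqref{eq.SRG}, it has the parameters in (b) when $\rho=-S$, and those in (c) when $\rho=3S$.
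It thus suffices to find a $\pm1$-valued vector in the kernel of $\bfPhi$ for (b), and one in the range of $\bfPhi^*$ for (c).

For (b), there are $3S$ pairs $(k,\calK)$ in Lemma~\ref{lem.simplices}.
Since $3S$ is odd, we can assign signs to these pairs that sum to $1$.
Let $\bfz(k,x)$ be the sign of the pair with $x\in\calK$, and let $\bfz(\infty)=-1$.
Then $\bfPhi\bfz=\bfphi_\infty-\bfphi_\infty=0$.

For (c), let $\nu$ also denote the nonsquare used in Theorem~\ref{thm.square}.
The nonzero squares of $\bbF_S$ make up $\frac12(Q+1)$ cosets of $\bbF_Q^\times$, and this number is even.
Let $g$ be $1$ on half of these cosets and $-1$ on the other half.
Extend $g$ to $\bbF_S^\times$ by setting $g(\nu c):=g(c)$ for every square $c$.
Then $g$ is constant on the cosets of $\bbF_Q^\times$ and sums to zero.
Since $\bfr(\infty)=1$, we have $cp_\infty\in\calE$ and $\beta(cp_\infty)=1$ for every nonzero square $c$.
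We may therefore define
\begin{equation*}
\bfy:=\bfdelta_\infty+\tfrac1{\sqrt2}\sum_{k\in\bbZ_3}\ \sum_{\eta(c)=1}[1+Qg(c)]\,\bfdelta_{k,cp_\infty}.
\end{equation*}
Clearly $\ip{\bfphi_\infty}{\bfy}=1$.
Since $\gamma_x(cp_\infty)=\psi(-cx_1)$, \eqref{eq.vectors} gives
\begin{align*}
S\ip{\bfphi_{k,x}}{\bfy}
&=1+\sum_{\eta(c)=1}[1+Qg(c)][\psi(cx_1)+\psi(\nu cx_1)]\\
&=\sum_{c\in\bbF_S}\psi(cx_1)+Q\sum_{c\in\bbF_S^\times}g(c)\psi(cx_1).
\end{align*}
When $x_1=0$ this equals $S$.
When $x_1\neq0$ the first sum vanishes, and $c\mapsto\psi(cx_1)$ is trivial on exactly one of the one-dimensional $\bbF_Q$-subspaces of $\bbF_S$, say $c_0\bbF_Q$.
This character sums to $Q-1$ over $c_0\bbF_Q^\times$, and to $-1$ over every other coset of $\bbF_Q^\times$.
As $g$ sums to zero, the whole expression is $Q^2g(c_0)=\pm S$.
Thus $\bfPhi^*\bfy$ is $\pm1$-valued.
\end{proof}

When $S=9$ these graphs have parameters $(243,112,46,56)$, $(244,126,60,70)$ and $(244,108,42,52)$, and the complement of the second is an $\SRG(244,117,60,52)$.
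These lie within the range of the standard tables~\cite{BrouwerV22}, and to our knowledge their existence was open.

\section{Conclusions}

Every Paley link in a group of order $S^2$ gives a real ETF of $3S^2+1$ vectors with redundancy $4$, and such links exist when $S$ is $3$, $27$ or the square of an odd prime power.
Taking Naimark complements, infinitely many real ETFs also have redundancy $\frac43$.

We have not determined all $S$ for which a real $\ETF(\frac14(3S^2+1),3S^2+1)$ exists.
By~\cite{AzarijaM18} there is none when $S=5$, and our results say nothing about $S=7$.
It would be interesting to know whether Paley links exist whenever $S$ is a power of $3$, or whenever $S$ is an odd square.

Other redundancies will require a different way of gluing.
Suppose $K$ copies of our ETF of redundancy two share one vector and one coordinate, and every other coordinate belongs to exactly two copies.
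Then $N=KS^2+1$ and $D=1+\frac K4(S^2-1)$, and the Welch bound equals $\frac1S$ only when $K=3$.
Whether every even integer is the redundancy of infinitely many real ETFs remains open.

\end{document}
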